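\documentclass[11pt,fleqn,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\p}{{\partial}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation and convention}
}

\begin{document}
\par\noindent{\LARGE\bf
Possible dimensions of Lie invariance algebras\\ of linear systems of ordinary differential equations
\par}

\vspace{7mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
Boyko, Lokaziuk and Popovych proved that a normal linear system of $n$ second-order ordinary differential equations
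that is not similar to the free particle system has between $2n+1$ and $n^2+4$ independent Lie symmetries.
We study which intermediate values occur, treating all orders $r\ge2$ at once.
We construct an explicit set of integers that contains all the attained dimensions.
It contains nothing else if $n\le50$, it has only $O(n^{9/8})$ superfluous elements in general,
and each of its gaps is sharp at both ends.
The number of missing values turns out to be $\frac13(2n)^{3/2}+\frac25(2n)^{5/4}+O(n^{9/8})$.
We locate the least missing value with the same accuracy
and show that the number of gaps is at least a constant multiple of $n/\ln n$.
}\par\vspace{7mm}

\noindent
{\small\emph{Keywords}:
linear systems of ordinary differential equations,
Lie symmetry,
symmetry gap,
centralizer of a set of matrices,
Laguerre--Forsyth form
}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

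\section{Introduction}\label{sec:Intro}

The question of which dimensions the maximal Lie invariance algebras can have within a given class of differential equations goes back to Lie.
For a single linear ordinary differential equation of order~$r$, the answer is $8$ if $r=2$, and $r+1$, $r+2$ or $r+4$ if $r\ge3$~\cite{ML}.
For systems, most of the work concerns the largest values.
Among normal systems of $n\ge2$ equations of order~$r$, the two largest dimensions are
$(n+2)^2-1$ and $n^2+5$ if $r=2$ \cite{Fels,KT}, and $n^2+rn+3$ and $n^2+rn+1$ if $r\ge3$~\cite{KeT}.
For linear systems, Boyko, Lokaziuk and Popovych obtained the following bounds.

\begin{theorem}[{\cite[Section~7]{BLP}}]\label{thm:BLP}
If a normal linear system of $n\ge2$ second-order equations is not similar to $\boldsymbol x_{tt}=\boldsymbol0$,
then its maximal Lie invariance algebra~$\mathfrak g$ satisfies $2n+1\le\dim\mathfrak g\le n^2+4$, and both bounds are attained.
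\end{theorem}

Much less is known about the values in between.
All of them occur for $n=2$ \cite{BLP,WM}, and the case $n=3$ was partly classified in~\cite{SMM}.
For the systems $\boldsymbol x_{tt}=B\boldsymbol x$ with constant~$B$,
Boyko, Popovych and Shapoval~\cite{BPS} expressed $\dim\mathfrak g$ through the centralizer of~$B$.
They observed that for $n\ge5$ this subclass omits the values from $n^2-2n+11$ to $n^2+2$, and that further gaps appear as $n$ grows.
For variable coefficients, one matrix is replaced by an arbitrary set of matrices.
No normal form is then available, and some of the omitted values do occur.

We study the whole set of possible dimensions for every order $r\ge2$.
Any normal linear system of order~$r$ is locally similar to a system in the Laguerre--Forsyth form \cite{BLP,Sea,Wil},
\begin{gather}\label{eq:LF}
\mathcal L\boldsymbol x=\boldsymbol0,\qquad \mathcal L:=\p_t^r-\sum_{s=0}^{r-2}A_s(t)\p_t^s,\qquad \tr A_{r-2}=0.
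\end{gather}
We call the system~\eqref{eq:LF} \emph{regular} if some value $A_s(t)$ is not a scalar matrix.
For $r=2$ these are, up to similarity, the systems of Theorem~\ref{thm:BLP}.
The remaining systems are easy to handle, see Remark~\ref{rem:Scalar}.
We call $d:=\dim\mathfrak g-rn$ the \emph{essential dimension} of a regular system
and denote by $\mathsf D_{r,n}$ the set of all its values.
Thus, Theorem~\ref{thm:BLP} says that $\min\mathsf D_{2,n}=1$ and $\max\mathsf D_{2,n}=n^2-2n+4$.

The description of $\mathsf D_{r,n}$ involves two families of intervals of integers.
For $m\ge2$, $1\le u\le m/2$ and $0\le l\le m/2$, put
\begin{gather*}
\mathsf L_{m,u}:=\begin{cases}
[u(m-u)+1,\ um+2]&\text{if }u\mid m,\\
[u(m-u)+1,\ um-u+3]&\text{otherwise},
\end{cases}
\\[1ex]
\mathsf H_{m,l}:=\{b\in\mathbb Z\mid z^-_l\le 2b-m(m-l)\le z^+_l\},
\\[1ex]
(z^-_l,z^+_l):=\begin{cases}
(l+1,\ l^2-2l+7)&\text{if $l\ge3$ is odd},\\
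(l+1,\ l^2-l+5)&\text{if $l\ge2$ is even and $m$ is odd},\\
(2l-2,\ l^2+4)&\text{if $l\ge4$ is even and $m$ is even},\\
(l^2,\ l^2+4)&\text{if $l\in\{0,2\}$ and $m$ is even},
\end{cases}
\end{gather*}
with $\mathsf H_{m,l}:=\varnothing$ in the cases not listed. Finally, let
\begin{gather*}
\mathsf B_m:=\Big(\bigcup_u\mathsf L_{m,u}\Big)\cap\Big(\big[1,\tfrac38m^2+2\big]\cup\bigcup_l\mathsf H_{m,l}\Big),
\\
\mathsf A_n:=\big[1,\tfrac12n^2+2\big]\cup\bigcup_{m=2}^n\big(n^2-mn+\mathsf B_m\big).
\end{gather*}
We call $n^2-mn+\mathsf B_m$ the \emph{$m$th band}.
It lies in $\big[n^2-mn+m,\ n^2-mn+\frac12m^2+2\big]$, and the upper end of this interval decreases in~$m$ for $m\le n$.

\begin{theorem}\label{thm:Main}
Let $r,n\ge2$. Over both $\mathbb R$ and~$\mathbb C$, the following holds.

(i) $\mathsf D_{r,n}\subseteq\mathsf A_n$.

(ii) $\mathsf D_{r,n}$ contains $[1,\frac12n^2+2]$ and all the bands with $m\le15$. If $n\le50$, then $\mathsf D_{r,n}=\mathsf A_n$.

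(iii) Every gap of $\mathsf A_n$ is a gap of $\mathsf D_{r,n}$, i.e., both integers adjacent to it are attained.

(iv) $|\mathsf A_n\setminus\mathsf D_{r,n}|=O(n^{9/8})$.
\end{theorem}

\begin{theorem}\label{thm:Asymp}
(i) The number of integers in $[1,n^2-2n+4]$ that do not belong to $\mathsf D_{r,n}$ is
\[
\tfrac13(2n)^{3/2}+\tfrac25(2n)^{5/4}+O(n^{9/8}).
\]

(ii) The least positive integer that does not belong to $\mathsf D_{r,n}$ is
\[
n^2-n(2n)^{1/2}-\theta_n\,n(2n)^{1/4}+O(n^{9/8}),\qquad
\theta_n:=\Big(\max_{x\in\mathbb Z-\sqrt{8n}}\min(x,\,9-3x)\Big)^{1/2},
\]
where $\frac32\le\theta_n^2\le\frac94$.

(iii) For large $n$, the number of gaps of $\mathsf D_{r,n}$ is at least $\gamma n/\ln n$ with an absolute constant $\gamma>0$,
and it is $O(n^{9/8})$.
\end{theorem}

We do not obtain $\mathsf D_{r,n}$ exactly for every~$n$.
In particular, the natural guess $\mathsf D_{r,n}=\mathsf A_n$ is false for large~$n$, see Remark~\ref{rem:Strict}.

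The reduction of the problem to centralizers is due to \cite{BLP,BPS}.
Our main tool is a reduction of matrix spaces that splits off one matrix at a time,
in the spirit of the usual reductions of matrix problems~\cite{Ser}.
To fill long intervals, we use the familiar greedy representation of integers by sums of squares;
see \cite{HO,Rez} for related results on partitions and on semisimple matrix algebras.

Section~\ref{sec:Prelim} expresses the essential dimension in algebraic terms,
and Section~\ref{sec:Spaces} contains the required linear algebra.
The restrictions on essential dimensions are derived in Section~\ref{sec:Restrictions},
and systems realizing prescribed values are constructed in Section~\ref{sec:Realization}.
Items~(ii) and~(iii) of Theorem~\ref{thm:Main} are proved in Section~\ref{sec:Few},
and the asymptotic assertions in Section~\ref{sec:Distribution}.
Section~\ref{sec:Conclusion} lists what remains open.

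\begin{notation}
The basic field $\mathbb F$ is $\mathbb R$ or~$\mathbb C$.
All considerations are local: coefficients are analytic, or smooth if $\mathbb F=\mathbb R$, on a small disc or interval.
By $E$ or $E_w$ we denote the identity matrix, and by ${\rm M}_w$ the algebra of $w\times w$ matrices.
Subalgebras always contain the identity.
For real $x$ and~$y$, $[x,y]$ is the (possibly empty) set of integers $j$ with $x\le j\le y$.
A \emph{gap} of a set of integers is a maximal nonempty interval that avoids the set and lies between two of its elements.
All constants, including those implied by~$O$, are absolute.
\end{notation}

\section{Preliminary analysis of Lie symmetries}\label{sec:Prelim}

The next lemma is proved in \cite[Sections~4 and~5]{BLP} for $r=2$.
For $r\ge3$ it is announced in \cite[Section~10]{BLP}, the last assertion as a conjecture, so we supply a proof.

\begin{lemma}\label{lem:Sym}
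Suppose that the system~\eqref{eq:LF} is regular or that $r\ge3$.
Then $\mathfrak g$ consists of the vector fields
$\tau\p_t+\big(\frac12(r-1)\tau_t\boldsymbol x+\Gamma\boldsymbol x+\boldsymbol\chi\big)\cdot\p_{\boldsymbol x}$,
where $\mathcal L\boldsymbol\chi=\boldsymbol0$, $\tau$ is a polynomial in~$t$ of degree at most two, $\Gamma$ is a constant matrix, and
\begin{gather}\label{eq:Class}
\tau A_{s,t}+(r-s)\tau_tA_s+\tfrac12(s+1)(r-s-1)\tau_{tt}A_{s+1}=[\Gamma,A_s],\qquad 0\le s\le r-2,
\end{gather}
with $A_{r-1}:=0$. Hence
\[
\dim\mathfrak g=rn+c+k,
\]
where $c$ is the dimension of the centralizer in ${\rm M}_n$ of the set of all values $A_s(t)$,
and $k$ is the dimension of the space of occurring~$\tau$.
Moreover, $k\le2$ unless all $A_s$ vanish.
\end{lemma}

\begin{proof}
We first show that a symmetry $\tau\p_t+\boldsymbol\xi\cdot\p_{\boldsymbol x}$
has $\tau=\tau(t)$ and $\boldsymbol\xi=\eta(t)\boldsymbol x+\boldsymbol\chi(t)$.
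For regular systems with $r=2$, this is shown in \cite[Section~4]{BLP}.
Let $r\ge3$, and give the $j$th derivative $\boldsymbol x_j$ the weight~$j$.
The component
\[
\boldsymbol\xi_s={\rm D}_t^s\boldsymbol\xi-\sum_{j=1}^s\binom sj({\rm D}_t^j\tau)\,\boldsymbol x_{s+1-j}
\]
of the prolonged vector field has weight at most $s+1$, and substituting for~$\boldsymbol x_r$ from~\eqref{eq:LF} lowers the weight.
By the invariance criterion, the terms of weight $r+1$ in $\boldsymbol\xi_r$ that are free of~$\boldsymbol x_r$ therefore vanish.
The coefficient of $x^a_2x^a_{r-1}$ in $\xi^a_r$ is a nonzero multiple of $\tau_{x^a}$, so $\tau=\tau(t)$.
Now the same argument applies to the weight~$r$.
The coefficient of $x^i_1x^j_{r-1}$ is $r\boldsymbol\xi_{x^ix^j}$, so $\boldsymbol\xi$ is affine in~$\boldsymbol x$.

A vector field of this form is a symmetry if and only if $\mathcal L\boldsymbol\chi=\boldsymbol0$ and $\tau\p_t-\eta$ preserves $\ker\mathcal L$.
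The latter means that $\mathcal L\circ(\tau\p_t-\eta)=(\tau\p_t+r\tau_t-\eta)\circ\mathcal L$.
The coefficients of $\p_t^{r-1}$ give $\eta=\frac12(r-1)\tau_tE+\Gamma$, and those of $\p_t^{r-2}$ give
\[
\tau A_{r-2,t}+2\tau_tA_{r-2}-[\Gamma,A_{r-2}]=\tfrac1{12}(r^3-r)\tau_{ttt}E.
\]
Taking the trace, we get $\tau_{ttt}=0$, and then the operator identity is equivalent to~\eqref{eq:Class}.

Suppose that $k=3$, and let $s$ be the greatest index with $A_s\ne0$.
By~\eqref{eq:Class}, the span of the entries of~$A_s$ is invariant under $\p_t$, $t\p_t$ and $t^2\p_t+2(r-s)t$.
Since $[\p_t,t\p_t]=\p_t$, the operator $\p_t$ is nilpotent on this finite-dimensional space, which thus consists of polynomials.
The third operator raises the degree of every nonzero polynomial, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:Factor}
Let $A$ be a nonzero traceless matrix polynomial in~$t$, and consider the regular system $\p_t^r\boldsymbol x=\varphi(t)A(t)\boldsymbol x$.
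If $\varphi={\rm e}^{t^2}$, then $k=0$.
If each of $A$, $A_t$ and $tA_t$ has the form $[\Gamma,A]$ with a constant~$\Gamma$,
then $k=1$ for $\varphi={\rm e}^t$ and $k=2$ for $\varphi=1$.
\end{lemma}

\begin{proof}
The condition~\eqref{eq:Class} becomes $\tau(\varphi_t/\varphi)A+\tau A_t+r\tau_tA=[\Gamma,A]$.
Comparing degrees gives $\tau=0$ for $\varphi={\rm e}^{t^2}$ and $\tau_t=0$ for $\varphi={\rm e}^t$.
Under the additional assumption, $\tau=1$ occurs for $\varphi={\rm e}^t$, and both $\tau=1$ and $\tau=t$ occur for $\varphi=1$.
\end{proof}

\begin{remark}\label{rem:Scalar}
For $r=2$, the only nonregular system~\eqref{eq:LF} is $\boldsymbol x_{tt}=\boldsymbol0$.
For a nonregular system with $r\ge3$ we have $c=n^2$.
If $A_s$ is its highest nonzero coefficient, then $\tau^{r-s}A_s$ is constant by~\eqref{eq:Class}, and so $k\le1$.
The nonregular systems thus contribute exactly the known dimensions $n^2+rn+\{0,1,3\}$,
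which are realized by $\p_t^r\boldsymbol x=\varphi\boldsymbol x$ with $\varphi={\rm e}^{t^2},1,0$.
\end{remark}

\section{Endomorphism algebras of matrix spaces}\label{sec:Spaces}

Let $U$ and $V$ be vector spaces of dimensions $u$ and~$v$, and let $\mathcal T$ be a subspace of $\Hom(V,U)$.
We say that $\mathcal T$ has size $u\times v$.
Denote by $\ker\mathcal T$ the intersection of the kernels of its elements and by $\im\mathcal T$ the sum of their images.
We call $\mathcal T$ \emph{nondegenerate} if $\ker\mathcal T=0$ and $\im\mathcal T=U$. Put
\[
\End\mathcal T:=\{(F,G)\in\End V\times\End U\mid GT=TF\ \ \forall\,T\in\mathcal T\},\qquad e(\mathcal T):=\dim\End\mathcal T.
\]
The number $e(\mathcal T)$ is preserved by transposition and by complexification.
If $U=V$ and $E\in\mathcal T$, then $\End\mathcal T$ is the centralizer of~$\mathcal T$.
For nondegenerate~$\mathcal T$, each of $F$ and~$G$ determines the other, so $\End\mathcal T$ embeds into ${\rm M}_{\min(u,v)}$.
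We will use the following consequence of Burnside's theorem:
\begin{gather}\label{eq:Burnside}
\parbox{125mm}{\it a subalgebra of ${\rm M}_w(\mathbb C)$ either has dimension at most $w^2-w+1$,
or equals ${\rm M}_w(\mathbb C)$, and then $w$ divides the dimension of each of its modules.}
\end{gather}

\begin{lemma}\label{lem:Reduction}
Let $\mathcal T=\langle T_0\rangle+\mathcal T'$ be nondegenerate.
Put $V':=V/\ker\mathcal T'$ and $U':=\im\mathcal T'$, and regard $\mathcal T'$ as a nondegenerate subspace of $\Hom(V',U')$, of size $u'\times v'$.
Let
\[
R:=\{(\bar x,T_0x)\mid x\in T_0^{-1}U'\}\subseteq V'\oplus U',
\]
where $\bar x$ is the class of~$x$, and let $\mathcal E$ be the subalgebra of elements of $\End\mathcal T'$ that preserve~$R$. Then
\[
\dim R=u'+v-u,\qquad e(\mathcal T)=(u-u')(v-v')+\dim\mathcal E.
\]
\end{lemma}

\begin{proof}
By nondegeneracy, $T_0V+U'=U$, and $T_0$ is injective on $\ker\mathcal T'$.
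Hence $X:=T_0^{-1}U'$ has codimension $u-u'$ and is mapped isomorphically onto~$R$.
Every $(F,G)\in\End\mathcal T$ preserves $\ker\mathcal T'$, $U'$ and~$X$, and so it induces an element of~$\mathcal E$.

Conversely, let $(f,g)\in\mathcal E$. Choose a basis $x_1,\dots,x_{u-u'}$ of $V$ modulo~$X$.
The vectors $T_0x_i$ form a basis of $U$ modulo~$U'$.
A preimage $(F,G)$ of $(f,g)$ must act on $X\cong R$ as $f\oplus g$ and on~$U'$ as~$g$,
and it must satisfy $\overline{Fx_i}=f\bar x_i$ and $GT_0x_i=T_0Fx_i$.
For any choice of the lifts $Fx_i$ of the vectors $f\bar x_i$, these rules define an element of $\End\mathcal T$.
Thus, the map $\End\mathcal T\to\mathcal E$ is onto, and its fibers have dimension $(u-u')(v-v')$.
\end{proof}

When $e(\mathcal T)$ is large, the subspace $\mathcal T'$ can be chosen of small size.

\begin{lemma}\label{lem:Hyperplane}
If $\mathcal T$ is nondegenerate and $e(\mathcal T)>uv/2$,
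then $\mathcal T$ contains a hyperplane~$\mathcal T'$ with $u'<u/2$ and $v'<v/2$.
\end{lemma}

\begin{proof}
Take a basis $x_1,\dots,x_v$ of~$V$. Put $U_i:=\mathcal Tx_1+\dots+\mathcal Tx_i$ and $\mathcal T_i:=\{T\in\mathcal T\mid Tx_i\in U_{i-1}\}$.
The codimension of $\mathcal T_i$ is $\delta_i:=\dim U_i/U_{i-1}$, and $\sum_i\delta_i=u$.
If $(F,G)\in\End\mathcal T$ and $Fx_1=\dots=Fx_{i-1}=0$, then $GU_{i-1}=0$, and so $Fx_i\in\ker\mathcal T_i$. Therefore,
\[
e(\mathcal T)\le\sum_{i=1}^v\dim\ker\mathcal T_i.
\]
The $i$th summand is at most $\delta_iv/2$ both for $\delta_i=0$ and for $\delta_i\ge2$.
Hence some hyperplane $\mathcal T'=\mathcal T_i$ has $\dim\ker\mathcal T'>v/2$.
By transposition, some hyperplane $\mathcal T''$ has $\dim\im\mathcal T''<u/2$.

Suppose that $\mathcal T'\ne\mathcal T''$.
Any $T\in\mathcal T''\setminus\mathcal T'$ is injective on $\ker\mathcal T'$, so $v/2<\rank T<u/2$.
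Any $T\in\mathcal T'\setminus\mathcal T''$ maps $V$ onto $U/\im\mathcal T''$, so $u/2<\rank T<v/2$.
This contradiction shows that $\mathcal T'=\mathcal T''$.
\end{proof}

Denote by $\mathsf S_u$ the set of dimensions of subalgebras of ${\rm M}_u(\mathbb C)$, with $\mathsf S_0:=\{0\}$.
The last lemma of this section is needed only for counting gaps.

\begin{lemma}\label{lem:Subalg}
If $a\in\mathsf S_u$ and $a>\frac34u^2$, then $a-u(u-l)\in\mathsf S_l$ for some $l$ with $0\le l<u/2$.
\end{lemma}

\begin{proof}
Let $\mathcal A\subseteq\End U$ be a subalgebra of dimension~$a$, and let $u_i$ be the dimensions of the composition factors of~$U$.
Since $a\le\frac12(u^2+\sum u_i^2)$, some factor $\Sigma$ has dimension greater than $u/2$ and thus occurs once.
A primitive idempotent $\epsilon\in\mathcal A$ corresponding to~$\Sigma$ then has rank one, $\epsilon=x\otimes\xi$.
It annihilates the modules $U/P$ and~$Q$, where $P:=\mathcal Ax$ and $Q:=\{y\mid\xi(\mathcal Ay)=0\}$.
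So these modules do not involve~$\Sigma$, and their dimensions $p$ and~$q$ are less than $u/2$.

The ideal $\mathcal A\epsilon\mathcal A$ consists of all operators that vanish on~$Q$ and have image in~$P$.
It is therefore the kernel of the action of~$\mathcal A$ on $U/P\oplus Q$.
If $a'\le p^2+q^2$ is the dimension of the image of this action and $l:=p+q$, then
\[
a=(u-p)(u-q)+a'=u(u-l)+pq+a'.
\]
Adding the block $\Hom(Q,U/P)$ to the image shows that $pq+a'\in\mathsf S_l$.
The convex function $(u-p)(u-q)+p^2+q^2$ equals $\frac34u^2$ at the three vertices of the triangle $p,q\le u/2\le p+q$.
Hence $l<u/2$.
\end{proof}

\section{Restrictions on essential dimensions}\label{sec:Restrictions}

Item (i) of Theorem~\ref{thm:Main} is the combination of the next two propositions.

\begin{proposition}\label{pro:First}
If $d\in\mathsf D_{r,n}$ and $d>\frac12n^2+2$, then
\[
d=n^2-mn+uv+e(\mathcal T)+k,\qquad m=u+v<n,\quad 1\le u\le v,\quad k\in\{0,1,2\},
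\]
for a nondegenerate complex space $\mathcal T$ of size $u\times v$. In particular, $e(\mathcal T)\in\mathsf S_u$.
\end{proposition}

\begin{proof}
Let $\mathcal A\subseteq{\rm M}_n(\mathbb C)$ be the subalgebra generated by all the values $A_s(t)$.
By Lemma~\ref{lem:Sym}, $d=e(\mathcal A)+k$ with $k\le2$, so $e(\mathcal A)>n^2/2$.
Lemma~\ref{lem:Hyperplane} gives a hyperplane $\mathcal T\subset\mathcal A$ for which
$u:=\dim\im\mathcal T$ and $v:=n-\dim\ker\mathcal T$ are less than $n/2$.
Since the system is regular, $u,v\ge1$.
The annihilator of $\ker\mathcal T$ in~$\mathcal A$ contains $\mathcal T$ but not~$E$, so it equals~$\mathcal T$.
Hence $\mathcal T$ is closed under multiplication.

Apply Lemma~\ref{lem:Reduction} to $\mathcal A=\langle E\rangle+\mathcal T$. Here $R=\{(\bar y,y)\mid y\in\im\mathcal T\}$.
For $(f,g)\in\End\mathcal T$, $T,T'\in\mathcal T$ and $y=T'x$, we have
\[
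T(f\bar y)=gTT'x=TT'(f\bar x)=T(gy).
\]
Thus $f\bar y=\overline{gy}$, i.e., the whole algebra $\End\mathcal T$ preserves~$R$, and $e(\mathcal A)=(n-u)(n-v)+e(\mathcal T)$.
If $u>v$, we transpose~$\mathcal T$.
\end{proof}

\begin{proposition}\label{pro:Second}
Let $\mathcal T$ be a nondegenerate complex space of size $u\times v$ with $1\le u\le v$, let $m:=u+v$ and $k\in\{0,1,2\}$.
Then $b:=uv+e(\mathcal T)+k$ belongs to $\mathsf B_m$.
\end{proposition}

\begin{proof}
By~\eqref{eq:Burnside}, $b\in\mathsf L_{m,u}$.
Suppose that $b>\frac38m^2+2$. Since $uv\le m^2/4$, we have $e(\mathcal T)>uv/2$.
Apply Lemma~\ref{lem:Reduction} to the hyperplane from Lemma~\ref{lem:Hyperplane}, and put $l:=u'+v'<m/2$.
We show that $b\in\mathsf H_{m,l}$.

If $l=0$, then $T_0$ is invertible, $m$ is even and $b=m^2/2+k$, as required.
Otherwise $w:=\min(u',v')\ge1$. With $\rho:=\dim R=u'+v-u$, the formula of Lemma~\ref{lem:Reduction} can be rewritten as
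\begin{gather}\label{eq:z}
2b-m(m-l)=z+2k,\qquad z:=u'v'+\rho(l-\rho)+2\dim\mathcal E,
\end{gather}
where $0\le\rho\le l$ and $\rho\equiv u'+m\pmod2$. We need to prove that $z_l^-\le z\le z_l^+-4$.

\emph{Lower bound.}
Always $z\ge(l-1)+2$. Let both $m$ and $l$ be even.
If $u'$ is odd, then so is~$\rho$, and $z\ge2(l-1)+2$.
If $u'$ is even, then so is~$v'$; hence $l\ge4$ and $z\ge2(l-2)+2$.

\emph{Upper bound.}
The algebra $\mathcal E$ embeds into ${\rm M}_w(\mathbb C)$, and $U'$, $V'$ and~$R$ are its modules.
If $\dim\mathcal E\le w^2-w+1$, then
\[
z\le w(l-w)+\lfloor l^2/4\rfloor+2(w^2-w+1).
\]
The right-hand side increases with $w\le l/2$.
So $z\le l^2-2l+3$ for odd~$l$ and $z\le l^2-l+2\le l^2$ for even~$l$.
If $l$ is even and $m$ is odd, then $z$ is odd by~\eqref{eq:z}, and thus $z\le l^2-l+1$.

By~\eqref{eq:Burnside}, in the remaining case $w\ge2$, $\dim\mathcal E=w^2$, and $w$ divides $l$ and~$\rho$.
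If $l\ge3w$, then $l\ge6$ and $z\le wl+w^2+l^2/4\le\frac{25}{36}l^2\le(l-1)^2$.
If $l=2w$ and $\rho\in\{0,l\}$, then $z=\frac34l^2\le l^2-l+1$.
If $l=2w$ and $\rho=w$, then $m$ is even and $z=l^2$.
\end{proof}

\section{Realization of essential dimensions}\label{sec:Realization}

We apply the notions of Section~\ref{sec:Spaces} to a real matrix polynomial $T(t)$ via the span of its values,
which is also the span of its coefficients.
We call $T$ \emph{homogeneous} if
\begin{gather}\label{eq:Hom}
T_t=P_1T-TP_2,\qquad tT_t=Q_1T-TQ_2
\end{gather}
for some constant matrices $P_i$ and~$Q_i$.
Let $\mathsf R_{u,v}=\mathsf R_{v,u}$ be the set of the numbers $e(T)+k$, where $T$ is a nondegenerate $u\times v$ polynomial,
and either $k=0$, or $k\in\{1,2\}$ and $T$ is homogeneous.
Put $\mathsf R_m:=\bigcup_{u=1}^{m-1}\big(u(m-u)+\mathsf R_{u,m-u}\big)$.
By Proposition~\ref{pro:Second}, $\mathsf R_m\subseteq\mathsf B_m$.

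\begin{lemma}\label{lem:Corner}
If $2\le m\le n$, then $n^2-mn+\mathsf R_m\subseteq\mathsf D_{r,n}$.
\end{lemma}

\begin{proof}
Let $A$ be the $n\times n$ matrix with the $u\times v$ block $T$ in the upper right corner and zeros elsewhere.
Apply Lemma~\ref{lem:Reduction} with $T_0=E$ and with $\mathcal T'$ spanned by the values of~$A$.
Since $u+v\le n$, we have $R=0\oplus U'$, and so $c=(n-u)(n-v)+e(T)$.
If $T$ is homogeneous, then $A$, $A_t$ and $tA_t$ are commutators of constant block-diagonal matrices with~$A$.
It remains to use Lemma~\ref{lem:Factor}.
\end{proof}

We now reverse the reduction. A \emph{seed} is a pair $(S,V_0)$, where $S(t)\colon V'\to U'$ is a nondegenerate $u'\times v'$ polynomial
and $V_0$ is a subspace of~$V'$.
Put $l:=u'+v'$ and $\alpha:=\dim V_0$, and let $e_0$ be the dimension of the algebra of all $(f,g)\in\End S$ with $fV_0\subseteq V_0$.
The seed is \emph{homogeneous} if $S$ satisfies~\eqref{eq:Hom} with $P_2$ and~$Q_2$ preserving~$V_0$.

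\begin{lemma}\label{lem:Extension}
Given a seed, let $m\equiv\alpha\pmod2$ and $m\ge2l-\alpha$. Put $u:=(m-\alpha)/2$ and $v:=(m+\alpha)/2$.
Then there is a nondegenerate $u\times v$ polynomial~$T$ with $e(T)=(u-u')(v-v')+e_0$, which is homogeneous if the seed is.
The number $b=uv+e(T)$ satisfies
\[
2b-m(m-l)=z_0:=u'v'+(u'+\alpha)(v'-\alpha)+2e_0.
\]
\end{lemma}

\begin{proof}
Take a space $W\supseteq U'$ of dimension $v-v'$, the projection $\pi\colon V'\to V'/V_0$, and
\[
T:=\begin{pmatrix}\pi&0\\ \tilde S&E\end{pmatrix}\colon\ V'\oplus W\to V'/V_0\oplus W,\qquad \tilde S(t):=\int_0^tS(t')\,{\rm d}t'.
\]
This polynomial is nondegenerate.
Apply Lemma~\ref{lem:Reduction} with $T_0=T(0)$ and with $\mathcal T'$ spanned by the other coefficients of~$T$.
Then $R=V_0\oplus U'$ and $\dim\mathcal E=e_0$, which gives both formulas, cf.~\eqref{eq:z}.

For a homogeneous seed, integrating~\eqref{eq:Hom} gives
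$\tilde S_t=S(0)+P_1\tilde S-\tilde SP_2$ and $t\tilde S_t=(Q_1+E)\tilde S-\tilde SQ_2$.
Extend $P_1$ and~$Q_1$ to~$W$, and denote by bars the operators induced on $V'/V_0$. Then
\begin{gather*}
T_t=\begin{pmatrix}\bar P_2&0\\0&P_1\end{pmatrix}T-T\begin{pmatrix}P_2&0\\-S(0)&P_1\end{pmatrix},\\
tT_t=\begin{pmatrix}\bar Q_2&0\\0&Q_1+E\end{pmatrix}T-T\begin{pmatrix}Q_2&0\\0&Q_1+E\end{pmatrix},
\end{gather*}
so $T$ is homogeneous.
\end{proof}

The choice $V_0=V'$ yields the recursion
\begin{gather}\label{eq:Rec}
\mathsf R_{u,v}\supseteq u(u-u')+\mathsf R_{u',v-u},\qquad 1\le u'\le u<v.
\end{gather}

The basic example is $Z_{u,v}:=\xi\eta^{\mathsf T}$, where $\xi:=(1,t,\dots,t^{u-1})^{\mathsf T}$ and $\eta:=(1,t,\dots,t^{v-1})^{\mathsf T}$.
It is nondegenerate and satisfies~\eqref{eq:Hom} with upper triangular $P_2$ and~$Q_2$.
If $(F,G)\in\End Z_{u,v}$, then $G\xi(t)=\lambda(t)\xi(t)$, where the polynomial $\lambda$ takes finitely many values.
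Hence $G$ is scalar, and $e(Z_{u,v})=1$. In particular, $[1,3]\subseteq\mathsf R_{u,v}$.
In all the seeds below, $V_0$ is the span of the first $\alpha$ basis vectors.

\begin{proposition}\label{pro:Ends}
$\mathsf R_m$ contains the three least and the three greatest elements of each $\mathsf L_{m,u}$ and of each nonempty $\mathsf H_{m,l}$.
It contains the entire interval $\mathsf H_{m,l}$ if $l\le5$.
\end{proposition}

\begin{proof}
Let $v:=m-u$. The lower end of $\mathsf L_{m,u}$ is given by $Z_{u,v}$.
If $u\mid v$, the upper end is obtained from $T=E_u$ by repeated use of~\eqref{eq:Rec} with $u'=u$.
Otherwise we use~\eqref{eq:Rec} with $u'=1$.
For even~$m$, $T=E_{m/2}$ gives $\mathsf H_{m,0}$.

Let $2\le l\le m/2$. A homogeneous seed with $\alpha\equiv m\pmod 2$ realizes the values $z_0$, $z_0+2$ and $z_0+4$ of $2b-m(m-l)$.
The seed $Z_{l-\alpha,\alpha}$ has $z_0=\alpha(l-\alpha)+2$.
This equals $z_l^-$ if we take $\alpha=1$ for odd~$m$, $\alpha=l-1$ for even $m$ and odd~$l$, and $\alpha=2$ for even $m$ and even $l\ge4$.

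In the rest of the proof, $\alpha\in\{0,1\}$ is the residue of~$m$ modulo~2.
For $l=2w$, the seed $E_w$ has $e_0=w^2$ if $\alpha=0$ and $e_0=w^2-w+1$ if $\alpha=1$.
For $l=2w+1$, take the $w\times(w+1)$ matrix $S=(E_w\ \ t\boldsymbol e_1)$.
It has $e_0=w^2-w+1$, and it satisfies~\eqref{eq:Hom} with $P_1=Q_1=0$,
$P_2=-\boldsymbol e_1\boldsymbol e_{w+1}^{\mathsf T}$ and $Q_2=-\boldsymbol e_{w+1}\boldsymbol e_{w+1}^{\mathsf T}$.
In each of these cases, $z_0=z_l^+-4$.

These values exhaust $\mathsf H_{m,2}$ and $\mathsf H_{m,3}$.
For $l=4$, the rest is supplied by $Z_{2,2}$, with $z_0=10-\alpha$.
For $l=5$, it is supplied by $Z_{1,4}$ and $Z_{2,3}$, with $z_0=10+2\alpha$ and $z_0=14$.
\end{proof}

To fill the interiors of the intervals, we use the sets
\[
\mathsf F_w:=\{1+a_1^2+\dots+a_j^2\mid j\ge0,\ a_i\in\mathbb N,\ a_1+\dots+a_j<w\}.
\]
Subtracting the greatest possible square from a nonnegative integer less than $(a+1)^2$ leaves at most~$2a$.
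By Lagrange's theorem, the remainder is a sum of four squares, and their roots add up to at most $2\sqrt{2a}$. Hence, for integers $a\ge0$,
\begin{gather}\label{eq:Greedy}
\big[1,(a+1)^2\big]\subseteq\mathsf F_w\quad\text{if}\quad a+2\sqrt{2a}<w.
\end{gather}
The choice $a=\lfloor w-3\sqrt w\rfloor$ shows that $[1,w^2-6w^{3/2}]\subseteq\mathsf F_w$.

\begin{proposition}\label{pro:Fill}
(i) $\mathsf F_n\subseteq\mathsf D_{r,n}$ and $\mathsf F_{\min(u,v)}\subseteq\mathsf R_{u,v}$.

(ii) There is a constant $C_0$ such that an integer $b$ belongs to $\mathsf R_m$ whenever $b$ or $m^2-2b$ lies in
$\big[jm-j^2+C_0j^{3/2},\ jm-C_0j^{3/2}\big]$ for some $j\in[1,m/2]$.
\end{proposition}

\begin{proof}
(i) Put $a:=\sum a_i$.
For the first inclusion, apply Lemma~\ref{lem:Factor} with $\varphi={\rm e}^{t^2}$ to a polynomial whose coefficients span the traceless part of
${\rm M}_{n-a}\oplus\bigoplus_i\mathbb FE_{a_i}$.
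For the second one, take
\begin{gather}\label{eq:Blocks}
Z_{u-a,v-a}\oplus\bigoplus_it^{u+v+i}E_{a_i}.
\end{gather}
Different blocks involve different powers of~$t$.
So all endomorphisms are block-diagonal, and $e=1+\sum a_i^2$.

(ii) The assertion about $b$ follows from~(i) with $u=j$ and $C_0\ge6$.
For $m^2-2b$, put $l:=j$. We have to realize the values of $2b-m(m-l)$ between $C_0l^{3/2}$ and $l^2-C_0l^{3/2}$.
Enlarging~$C_0$, we may assume that $l$ is large.
Use the polynomials~\eqref{eq:Blocks} of size $w\times(l-w)$, $w\le l/2$, as seeds with $\alpha\in\{0,1\}$, $\alpha\equiv m\pmod 2$.
Their endomorphisms are scalar on the first block and thus preserve~$V_0$. So we obtain all
\[
z_0\in p_w+2\mathsf F_w,\qquad p_w:=w(l-w)+(w+\alpha)(l-w-\alpha).
\]
Here $p_{w+1}-p_w\le2l$, and $[1,l]\subseteq\mathsf F_w$ for $w\ge w_0:=\max(144,\lceil\sqrt{2l}\,\rceil)$.
As $w$ runs from $w_0$ to $\lfloor l/2\rfloor$, we therefore get all the values of the correct parity
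from $p_{w_0}+2=O(l^{3/2})$ to $l^2-O(l^{3/2})$.
\end{proof}

\section{First bands and systems of at most fifty equations}\label{sec:Few}

\begin{lemma}\label{lem:Small}
$\mathsf R_m$ contains $\mathsf L_{m,1}$, $\mathsf L_{m,2}$, $\mathsf L_{m,3}$ and $\mathsf L_{m,4}$ for $m\ge2,4,7,10$, respectively.
It contains the parts
\[
[5m-24,\,5m-2],\qquad [6m-35,\,6m-7],\qquad [7m-48,\,7m-9]
\]
of $\mathsf L_{m,5}$, $\mathsf L_{m,6}$ and $\mathsf L_{m,7}$ for $m\ge12,15,17$, respectively.
\end{lemma}

\begin{proof}
We claim that $\mathsf R_{u,v}$ contains $[1,5]$ if $u,v\ge2$, and $[1,7]$ if $u,v\ge3$.
For $u<v$, the recursion~\eqref{eq:Rec} gives $ju+[1,3]\subseteq\mathsf R_{u,v}$, $0\le j<u$.
Since $[1,6]\subseteq\mathsf F_4$ and $[1,7]\subseteq\mathsf F_5$, only the cases $u=v\in\{2,3,4\}$ remain.
The matrix $E_2$ gives $[4,6]\subseteq\mathsf R_{2,2}$.
For $\alpha=0$, the seeds $Z_{1,1}$ and $Z_{1,2}$ give $[3,7]\subseteq\mathsf R_{3,3}$, and $Z_{2,2}$ gives $7\in\mathsf R_{4,4}$.
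This proves the claim.

Substituting the claim into~\eqref{eq:Rec}, we find that $\mathsf R_{u,v}$ with $u=3,4,5,6,7$ contains
$[1,9]$, $[1,15]$, $[1,23]$, $[1,29]$, $[1,40]$ if $v\ge4,6,7,9,10$, respectively.
For $u\le4$, at most the three greatest elements of $\mathsf L_{m,u}$ are left, and Proposition~\ref{pro:Ends} supplies them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}(ii)]
The following table lists the sets $\mathsf B_m$ for $m\le15$, computed from their definition.
Each of them is the union of the intervals from Lemma~\ref{lem:Small} with the indicated~$u$
and of the intervals $\mathsf H_{m,l}$ with the indicated~$l$.
\[
\begin{array}{r|l|l|r}
m&\mathsf B_m&\text{covered by}&\nu_m\\\hline
2&[2,4]&u=1&4\\
3&[3,5]&u=1&8\\
4&[4,10]&u\le2&8\\
5&[5,11]&u\le2&12\\
6&[6,16],\ [18,20]&u\le2,\ l\le2&16\\
7&[7,9],\ [11,21]&u\le3&18\\
8&[8,10],\ [13,28],\ [32,34]&u\le3,\ l\le3&23\\
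9&[9,11],\ [15,35]&u\le3,\ l\le3&26\\
10&[10,12],\ [17,40],\ [42,44],\ [50,52]&u\le4,\ l\le3&33\\
11&[11,13],\ [19,23],\ [25,49],\ [51,53]&u\le4,\ l\le4&35\\
12&[12,14],\ [21,26],\ [28,59],\ [62,64],\ [72,74]&u\le5,\ l\le3&43\\
13&[13,15],\ [23,27],\ [31,70],\ [73,75]&u\le5,\ l\le4&52\\
14&[14,16],\ [25,30],\ [34,82],\ [86,88],\ [98,100]&u\le5,\ l\le5&62\\
15&[15,17],\ [27,31],\ [37,95],\ [99,101]&u\le6,\ l\le5&53
\end{array}
\]
Hence $\mathsf R_m=\mathsf B_m$ for $m\le15$, and these bands are attained by Lemma~\ref{lem:Corner}.

Let $[\lambda_m,\mu_m]$ be the longest interval in the $m$th row if $m\le15$,
the interval $[56,89]$ if $m=16$, and the interval $[5m-24,7m-9]$ if $17\le m\le34$.
All of them lie in the respective sets~$\mathsf R_m$ by the above and Lemma~\ref{lem:Small}.
Put $\nu_m:=\mu_{m+1}-\lambda_m+1$. These numbers are shown in the table, and $\nu_m=2m+23$ for $16\le m\le33$.
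Consider the assertion
\begin{gather}\label{eq:Initial}
[1,\,n^2-mn+\mu_m]\subseteq\mathsf D_{r,n}.
\end{gather}
If it holds for $m+1\le n$ and $n\le\nu_m$, then it holds for~$m$.

Let $n\le64$ and $m=\min(n,34)$. Then~\eqref{eq:Initial} holds because $[1,n^2-mn+\lambda_m]\subseteq\mathsf F_n$.
Indeed, for $n\le6$ we use $[1,n]\subseteq\mathsf F_n$, and for $7\le n\le9$ we use $[1,15]\subseteq\mathsf F_7$.
For greater~$n$ we use~\eqref{eq:Greedy}, with $a=\lfloor n/2\rfloor-1$ if $n\le34$ and $a=n-19$ if $35\le n\le64$.
Descending in~$m$, we obtain~\eqref{eq:Initial} for
\[
m=2,\,3,\,5,\,8,\,13,\,21\quad\text{if}\quad n\in[2,4],\ [5,8],\ [9,12],\ [13,23],\ [24,50],\ [51,64],
\]
respectively. In each case, $n^2-mn+\mu_m\ge\frac12n^2+2$.
For $16\le n\le50$ we also have $n^2-mn+\mu_m\ge n^2-16n+130$, and the last number bounds all bands from the sixteenth on.
Thus, $\mathsf D_{r,n}=\mathsf A_n$ for $n\le50$.

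For $n\ge65$, the inclusion $[1,\frac12n^2+2]\subseteq\mathsf F_n$ follows from~\eqref{eq:Greedy} with $a=\big\lfloor(\frac12n^2+1)^{1/2}\big\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}(iii)]
By item~(ii), it suffices to show for $m\ge16$ that the endpoints of the maximal intervals of $\mathsf B_m$ belong to~$\mathsf R_m$.
Such a point is an endpoint of some $\mathsf L_{m,u}$ or $\mathsf H_{m,l}$, and then Proposition~\ref{pro:Ends} applies,
unless it equals $b_0:=\lfloor\frac38m^2\rfloor+2$ and $b_0+1\notin\bigcup_l\mathsf H_{m,l}$. Let us exclude this possibility.

In terms of $y:=m^2-2b$, the interval $\mathsf H_{m,l}$ is given by $lm-z_l^+\le y\le lm-z_l^-$.
For $l\ge l_0:=\lceil m/4\rceil\ge4$, we have $z_{l+1}^+-z_l^-+2\ge l^2-2l+8\ge m$,
so no $b$ is skipped between $\mathsf H_{m,l}$ and $\mathsf H_{m,l+1}$.
Further, $l_0m-z_{l_0}^+\le m^2/4-6$. This is clear for $m=16$, and otherwise $z_{l_0}^+\ge3l_0+7$ while $l_0m-m^2/4\le3l_0$.
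For $l=\lfloor m/2\rfloor$ we have $lm-z_l^-\ge m^2/4$.
So these intervals cover all $b$ with $m^2/4-6\le y\le m^2/4$, including $b_0+1$.
\end{proof}

\begin{corollary}
All the values between the bounds of Theorem~\ref{thm:BLP} are attained if and only if $n\le4$.
For $n\ge5$, no normal linear system of $n$ second-order equations has $\dim\mathfrak g=n^2+1$.
\end{corollary}

For instance, the only missing value for $n=5$ is~$26$.
For $n=10$, the possible values of $\dim\mathfrak g$ for linear second-order systems form the set
$[21,81]\cup[84,90]\cup[93,95]\cup[102,104]\cup\{143\}$.

\begin{remark}\label{rem:Strict}
For $n\ge477$, the number $n^2-35n+174$ belongs to $\mathsf A_n\setminus\mathsf D_{r,n}$.
Indeed, it lies only in the 35th band, and $174\in\mathsf L_{35,u}$ only for $u=5$.
Proposition~\ref{pro:First} would then give $e(\mathcal T)\in\mathsf S_5\cap[22,24]$, contrary to~\eqref{eq:Burnside}.
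\end{remark}

\section{Distribution of essential dimensions}\label{sec:Distribution}

Up to small errors, the gaps near the two ends of a band follow the same pattern.
For a sufficiently large constant~$C$, put
\[
\mathsf G_m^\pm:=\bigcup_{j\ge0}\big[jm\mp\omega,\ (j+1)m-j^2\pm\omega\big],\qquad \omega:=Cm^{3/4}.
\]

\begin{lemma}\label{lem:Shape}
(i) If $b\in\mathsf B_m$, then neither $b$ nor $m^2-2b$ belongs to $\mathsf G_m^-$.

(ii) If $b\in[0,m^2/2]\setminus\mathsf R_m$, then $b$ or $m^2-2b$ belongs to $\mathsf G_m^+$.
\end{lemma}

\begin{proof}
For bounded $m$, both assertions become trivial when $C$ is large. So let $m$ be large.

(i) The $j$th interval of $\mathsf G_m^-$ is empty unless $j<\sqrt m$.
Considering $i\le j$ and $i>j$ separately, we see that it misses all the intervals $[im-i^2-4,\,im+2]$ with $0\le i\le m/2$.
The number $b$ lies in one of these, since $b\in\mathsf L_{m,i}$ for some~$i$.
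If $m^2-2b\in\mathsf G_m^-$, then $b>\frac38m^2+2$. So $b\in\mathsf H_{m,i}$ for some~$i$, and $m^2-2b$ lies in one of them too, which is impossible.

(ii) One of the numbers $b$ and $m^2-2b$, say~$x$, is at most $m^2/3$.
Let $j\ge0$ be least with $x\le(j+1)m-C_0(j+1)^{3/2}$. Then $j+1\le m/2$, and Proposition~\ref{pro:Fill}(ii) implies that
\[
jm-C_0j^{3/2}\le x<(j+1)m-(j+1)^2+C_0(j+1)^{3/2}.
\]
This forces $j=O(\sqrt m)$, and then $x\in\mathsf G_m^+$.
\end{proof}

Each of the sets $\mathsf G_m^\pm$ consists of $O(\sqrt m)$ intervals, has $\frac23m^{3/2}+O(m^{5/4})$ elements,
and is bounded above by $m^{3/2}+O(m^{5/4})$. Since $m^2-2b$ has fixed parity, Lemma~\ref{lem:Shape} gives
\begin{gather}\label{eq:Size}
|\mathsf R_m|,\,|\mathsf B_m|=\tfrac12m^2-m^{3/2}+O(m^{5/4}),\qquad
\big[C_1m^{3/2},\ \tfrac12m^2-C_1m^{3/2}\big]\subseteq\mathsf R_m
\end{gather}
with a constant~$C_1$.

From now on, $n$ is large, $N:=\sqrt{2n}$ and $m_1:=\lceil N+C_2\sqrt N\rceil$,
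where $C_2\ge2$ is so large that $\frac12m^2-2C_1m^{3/2}\ge n$ for $m\ge m_1$.
For $m_1\le m\le n$, the intervals from~\eqref{eq:Size} in consecutive bands leave no integer between them.
Together with Theorem~\ref{thm:Main}(ii), this yields
\begin{gather}\label{eq:Bulk}
[1,\,n^2-m_1n+n]\subseteq\mathsf D_{r,n}.
\end{gather}

\begin{proof}[Proof of Theorems~\ref{thm:Main}(iv) and~\ref{thm:Asymp}(i)]
Consider the intervals $n^2-mn+[0,n-1]$ with $2\le m\le m_1$.
For $m\le N-2$, such an interval contains the $m$th band and meets no other part of~$\mathsf A_n$.
By~\eqref{eq:Size}, it contains $n-\frac12m^2+m^{3/2}+O(m^{5/4})$ missing values, of which $O(m^{5/4})$ belong to~$\mathsf A_n$.
Each of the other $O(\sqrt N)$ intervals contains $O(N^{3/2})$ missing values, which makes $O(n)$ in total.
Cutting off at $n^2-2n+4$ also changes the count by $O(n)$. It remains to note that
\[
\sum_{m\le N}\big(n-\tfrac12m^2+m^{3/2}\big)=\tfrac13N^3+\tfrac25N^{5/2}+O(n),\qquad \sum_{m\le N}m^{5/4}=O(n^{9/8}),
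\]
which gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Asymp}(ii)]
Let $\mathsf J_m$ be the set of the integers $d=n^2-mn+b$ with $n/2\le b<3n/2$.
In view of~\eqref{eq:Bulk}, we look for the greatest $m\in[N,m_1]$ such that $\mathsf J_m\not\subseteq\mathsf D_{r,n}$.
In this range, $\mathsf J_m$ meets only the bands numbered $m$ and $m-1$. Put
\[
y:=m^2-2b,\qquad b':=b-n,\qquad h:=m-N,\qquad s:=h^2/m=O(1).
\]
Then $d=n^2-(m-1)n+b'$ and
\begin{gather}\label{eq:Junction}
y+2b'=m^2-2n=m(2h-s).
\end{gather}

Suppose that $d\notin\mathsf D_{r,n}$.
The numbers $b$ and $(m-1)^2-2b'$ are too large to lie in $\mathsf G_m^+$ or $\mathsf G_{m-1}^+$.
By Lemma~\ref{lem:Shape}(ii), $y$ is therefore negative or belongs to $\mathsf G_m^+$, and $b'$ is negative or belongs to $\mathsf G_{m-1}^+$.
If one of them is negative, then~\eqref{eq:Junction} gives $s\le1+o(1)<\theta_n^2$.
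Otherwise, let $y$ and $b'$ lie in the intervals with $j=l$ and $j=u$, and put $q:=l+2u$.
Since $l^2+2u^2\ge q^2/3$, we get
\[
-O(m^{-1/4})\le2h-s-q\le3-\frac{q^2}{3m}+O(m^{-1/4}).
\]
Hence $q=2h+O(1)$ and $q^2/m=4s+O(m^{-1/2})$.
For $x:=2h-q\in\mathbb Z-2N$, these inequalities imply that
\[
s\le\min(x,\,9-3x)+O(m^{-1/4})\le\theta_n^2+O(m^{-1/4}).
\]

Conversely, suppose that $1\le s\le\theta_n^2-C_3m^{-1/4}$ with a large constant~$C_3$.
Let $x$ attain the maximum in the definition of~$\theta_n$. Then $q:=2h-x$ is a positive integer.
Put $u:=\lfloor q/3\rfloor$, $l:=q-2u$ and $w:=m(x-s)/3$.
Both $u^2$ and $l^2$ equal $\frac49sm+O(\sqrt m)$, and both $w$ and
$m-\frac49sm-w=\frac19m(9-3x-s)$ are at least $\frac19C_3m^{3/4}$.
Take $b':=um+\lfloor w\rfloor$. Then $y=lm+w+O(1)$ by~\eqref{eq:Junction}, so $b'\in\mathsf G_{m-1}^-$ and $y\in\mathsf G_m^-$.
By Lemma~\ref{lem:Shape}(i), the corresponding $d\in\mathsf J_m$ does not belong to~$\mathsf A_n$.

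When $m$ increases by one, $s$ increases by $O(m^{-1/2})$.
So the required $m$ has $s=\theta_n^2+O(N^{-1/4})$, i.e., $m=N+\theta_n\sqrt N+O(N^{1/4})$.
The least missing value is $n^2-mn+O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Asymp}(iii)]
Each $\mathsf B_m$ consists of $O(m)$ intervals, so $\mathsf A_n$ has $O(m_1^2)=O(n)$ gaps by~\eqref{eq:Bulk}.
The upper bound now follows from Theorem~\ref{thm:Main}(iv).

For the lower bound, define the sets $\mathsf X_u\subseteq[1,u^2]$ recursively by
\[
\mathsf X_u:=\{1\}\cup\bigcup_{1\le l\le\sqrt u-2}\big(u(u-l)+\mathsf X_l\big).
\]
This union is disjoint since $l^2<u$.
By~\eqref{eq:Rec} and induction, $\mathsf X_u\subseteq\mathsf R_{u,v}$ for $v\ge2u$.
We claim that $p-j\notin\mathsf S_u$ for $p\in\mathsf X_u$ and $j\in\{1,2,3\}$.
This is clear for $p=1$. Let $p=u(u-l)+p'$ with $p'\in\mathsf X_l$, and suppose that $p-j\in\mathsf S_u$.
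Here $u\ge9$ and $l\le u/8$, so $p-j>\frac34u^2$.
By Lemma~\ref{lem:Subalg}, $p-j\in u(u-l')+\mathsf S_{l'}$ for some $l'<u/2$.
If $l'<l$, then $p'-j\ge u$. If $l'>l$, then $p'-j\le(l+1)^2-u\le-5$.
Both cases are impossible. Hence $p'-j\in\mathsf S_l$, which contradicts the induction hypothesis.

Now take $m\le\sqrt n-2$, $u\le\sqrt m-2$ and $p\in\mathsf X_u$.
The numbers $d:=n^2-mn+u(m-u)+p$ are pairwise distinct and belong to $\mathsf D_{r,n}$.
Suppose that $d-1\in\mathsf D_{r,n}$, and represent it as in Proposition~\ref{pro:First}.
Since $0<d-1-(n^2-mn)<n$ and $m\le N-2$, this representation involves the same~$m$.
It also involves the same~$u$, because $(u-1)m+2<u(m-u)$ and $um<(u+1)(m-u-1)$.
So $p-1-k\in\mathsf S_u$, contrary to the claim.
Thus, each such $d$ is immediately preceded by a gap, and the number of gaps is at least
\begin{gather}\label{eq:GapCount}
\sum_{m\le\sqrt n-2}\ \sum_{u\le\sqrt m-2}|\mathsf X_u|.
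\end{gather}
For all sufficiently large~$x$, we have
\[
\sum_{2\le l\le\sqrt x-2}\frac l{\ln l}=\int_2^x\frac{{\rm d}y}{\ln y}+O(\sqrt x)\ge\frac x{\ln x}.
\]
By induction, $|\mathsf X_u|\ge\gamma_0u/\ln u$ for all $u\ge2$ and some $\gamma_0>0$.
Applying the same inequality to the two sums in~\eqref{eq:GapCount} gives the lower bound $\gamma_0n/\ln n-O(1)$.
\end{proof}

\section{Conclusion}\label{sec:Conclusion}

The dimensions of Lie invariance algebras of linear systems can be described almost completely without classifying the systems themselves.
One reduction step arranges the large dimensions into bands, whose shape does not depend on the number of equations.
Burnside's theorem and a second step locate the main gaps inside the bands,
and reversing the reduction produces systems that realize the endpoints and almost all the remaining values.

The exact set $\mathsf D_{r,n}$ for every $n$ remains unknown. Theorem~\ref{thm:Main} leaves $O(n^{9/8})$ values undecided.
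The proof of Theorem~\ref{thm:Asymp}(iii) shows that a complete answer has to reflect a nested structure whose depth grows with~$n$.
We also do not know the true order of the number of gaps,
nor whether $\mathsf D_{r,n}$ can depend on the order~$r$ or on the field when $n>50$.

\end{document}
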